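\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{R}^3_1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{On the classification of maximal surfaces with connected lightlike boundary in the Lorentz-Minkowski space $\LL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the properly embedded maximal surfaces with connected lightlike boundary in $\LL$, assuming neither mirror symmetry nor any control at infinity. They have the Gauss map of the Lorentzian helicoid or of Enneper's surface, and they are parametrized explicitly by holomorphic functions with positive real part. We deduce which lightlike curves bound such a surface, and we find all the surfaces that each of them bounds.
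\end{abstract}

\section{Introduction}

The ordinary helicoid also has zero mean curvature in $\LL=(\R^3,dx_1^2+dx_2^2-dt^2)$, where it is spacelike outside a cylinder. Either of its two spacelike pieces is a \emph{Lorentzian helicoid}, and is bounded by a lightlike helix. Spacelike surfaces with zero mean curvature are called \emph{maximal}. By Calabi's theorem \cite{Ca,CY}, a properly embedded one without boundary is a plane. The simplest examples with boundary are the Lorentzian helicoid and \emph{Enneper's surface}, which is bounded by a lightlike cubic \cite{Ko}. They are the images of the closure of $\U=\{z=x+iy:y>0\}$ under $\re\int\nu\,dz$, where
\begin{equation}\label{nu}
\nu=(\cos z,-\sin z,1)\qquad\text{and}\qquad \nu=(z^2-1,\,2z,\,z^2+1),
\end{equation}
respectively.

Both parametrizations are invariant under $z\mapsto\bar z$. A maximal surface which folds back in this way along a regular lightlike boundary is said to have \emph{mirror symmetry}. Fern\'andez and L\'opez \cite{FL} studied properly embedded surfaces with connected boundary of mirror symmetry, in analogy with the Euclidean theorems of Meeks and Rosenberg \cite{MR} and P\'erez \cite{Pe}. They proved that the surface is Enneper's if the projected boundary turns through a finite angle. If the angle is infinite, they proved that it is the helicoid, provided that its complement contains a proper arc lying in a spacelike wedge. They asked whether this last hypothesis is needed.

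Mirror symmetry is itself a strong restriction. For instance, a maximal surface also has lightlike boundary along a cuspidal edge \cite{UY}, where it does not fold back. Here we remove both hypotheses. By a \emph{properly embedded maximal surface with connected lightlike boundary} we mean a closed subset $\M\subset\LL$ which is a connected $C^1$ surface with boundary, whose interior $\M^\circ$ is maximal, and whose boundary $\Gamma$ is a nonempty connected curve with lightlike tangent lines.

A holomorphic function $h$ on $\U$ with $\re h\ge0$ has a unique representation
\begin{equation}\label{herglotz}
h(z)=ib-icz+\frac1{\pi i}\int_\R\Big(\frac1{\tau-z}-\frac{\tau}{1+\tau^2}\Big)d\mu(\tau),
\end{equation}
where $b\in\R$, $c\ge0$, and $\mu$ is a positive measure with $\int d\mu/(1+\tau^2)<\infty$. Put
\[
X_h=\re\int h\,\nu\,dz:\U\longrightarrow\LL .
\]
We say that $X_h$ is of \emph{helicoidal} or of \emph{Enneper type} according to the choice of $\nu$ in (\ref{nu}). We call $h$ \emph{admissible} if $\mu$ has support $\R$ and, according to the type, the following condition holds.
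\begin{itemize}
\item[(H)] Both half lines of $\R$ have infinite $\mu$-measure.
\item[(E)] If $\int_0^\infty\tau\,d\mu<\infty$, then $c>0$ or $\beta<0$. If $\int_{-\infty}^0|\tau|\,d\mu<\infty$, then $c>0$ or $\beta>0$.
\end{itemize}
Here $\beta=b+\frac1\pi\int\tau\,d\mu/(1+\tau^2)$, which makes sense in $[-\infty,+\infty]$ whenever it is used.

\begin{quote}
{\bf Theorem I:} {\em Up to isometries of $\LL$, the properly embedded maximal surfaces with connected lightlike boundary are exactly the closures of the sets $X_h(\U)$, where $X_h$ is of helicoidal or Enneper type and $h$ is admissible.}
\end{quote}

This solves the corresponding Plateau problem. A \emph{complete lightlike curve} is a curve $\Gamma(s)=(\gamma(s),s)\in\C\times\R$, $s\in\R$, with $\gamma'=e^{-i\theta}$ for a continuous function $\theta$. Write $\theta^-=\inf\theta$ and $\theta^+=\sup\theta$.

\begin{quote}
{\bf Theorem II:} {\em A complete lightlike curve bounds a properly embedded maximal surface if and only if $\theta$ is monotone and one of the following holds:
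\begin{enumerate}
\item[(a)] $\theta(\R)=\R$ and $\int_\R ds/(1+\theta^2)<\infty$;
\item[(b)] $\theta^+-\theta^-=2\pi$ and $\int_\R\sin^4\frac{\theta-\theta^+}{2}\,ds<\infty$.
\end{enumerate}
In case (a), the surfaces it bounds are in one to one correspondence with the triples formed by a timelike direction, a number $b\in\R$ and a number $c\ge0$. In case (b), the curve determines $\mu$, and the surfaces correspond to the pairs $(b,c)$ allowed by (E).}
\end{quote}

Thus the lightlike helix bounds a four-parameter family of surfaces. Those whose timelike direction is the axis of the helix are given by $h=1+ib-icz$. Mirror symmetry forces $h$ to be constant, so the question in \cite{FL} is answered as a special case.

\begin{quote}
{\bf Theorem III:} {\em Up to isometries and dilations, the Lorentzian helicoid and Enneper's surface are the only properly embedded maximal surfaces with connected lightlike boundary of mirror symmetry.}
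\end{quote}

We do not treat boundaries with corners or with several components. For examples of the latter see \cite{FKKRUY}.

The proof of Theorem I uses no blow-down analysis. We first determine the conformal structure, by an argument modelled on Kaplan's description of close-to-convex functions \cite{Ka}. Then we show that the Gauss map of an embedded surface has no critical points, because such a point would produce four maximal graphs with zero boundary values over disjoint domains. Counting such graphs is an idea from \cite{MR,FL}. The bound in \cite{FL}, which adapts the work of Li and Wang \cite{LW}, depends on a gradient estimate. We prove that there are at most three graphs, with no such estimate. For minimal graphs the bound three is due to Tkachev \cite{Tk}, and the bound two has recently been announced in \cite{DMG}.

Section \ref{s2} describes the flat geometry of the surfaces, and Section \ref{s3} shows that admissible data give properly embedded examples. The conformal structure is found in Section \ref{s4}. Section \ref{s5} contains the bound for disjoint graphs, which Section \ref{s6} applies to the Gauss map. The three theorems are proved in Section \ref{s7}.

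\section{Notations and Preliminaries}\label{s2}

We identify $\LL$ with $\C\times\R$ and write $f=x_1+ix_2$ for the horizontal projection. A dot denotes the Euclidean product in $\C$, $\D$ is the unit disc, and $\PP[\,\cdot\,]$ is the Poisson integral in $\U$. The letter $C$ stands for positive constants that may change from line to line.

A maximal surface is locally the graph of a solution of
\begin{equation}\label{mse}
\operatorname{div}(\nabla u/W)=0,\qquad W=\sqrt{1-|\nabla u|^2}>0 .
\end{equation}
We orient it so that $f$ preserves orientation. In a conformal coordinate $f$ and $t$ are harmonic. The form $dH=f_z\,dz$ is holomorphic and has no zeros, and the \emph{Gauss map} $g=t_z/f_z$ is holomorphic with values in $\D$. The Weierstrass representation \cite{Ko} reads
\begin{equation}\label{wei}
df=dH+\overline{g^2\,dH},\qquad dt=2\re(g\,dH),\qquad \bar g=\frac{\nabla u}{1+W}.
\end{equation}
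Isometries of $\LL$ change $g$ by conformal or anticonformal automorphisms of $\D$. On nonzero tangent vectors we have $|df-dH|<|dH|$, that is,
\begin{equation}\label{lewy}
\re\,(dH/df)>1/2 .
\end{equation}

Consider a complete lightlike curve with $\theta$ nondecreasing, and put $n=i\gamma'$. The \emph{exterior} of $\gamma$ is the surface $S_\gamma=\R\times[0,\infty)$, together with the local homeomorphism $P(s,a)=\gamma(s)+a\,n(s)$ and the flat length metric pulled back by $P$. It is complete, because $s$ and $a$ are $1$-Lipschitz. An arc of $\gamma$ along which $\theta$ varies by at most $\pi$ lies on the boundary of a convex set, and there $P$ is inverted by means of the nearest point projection. This gives two facts.
\begin{itemize}
\item[(P1)] If $\theta$ varies by less than $\pi$ on a closed interval $I$, then $P$ maps $I\times[0,\infty)$ homeomorphically onto a closed set.
\item[(P2)] The set
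\[
E_s=\{(\sigma,a):\ |\theta(\sigma)-\theta(s)|<\pi/2,\ \ n(s)\cdot(P(\sigma,a)-\gamma(s))>0\}
\]
is mapped homeomorphically onto the half plane $\{n(s)\cdot(w-\gamma(s))>0\}$. It depends only on $\theta(s)$.
\end{itemize}

From now on $\M$ denotes a properly embedded maximal surface with connected lightlike boundary $\Gamma$. The next lemma extends \cite[Lemma 6.1]{FL}.

\begin{lemma}\label{flat}
After a reflection in a vertical plane, if necessary, $\Gamma$ is a complete lightlike curve with $\theta$ nondecreasing and nonconstant, and $\M$ can be identified with $S_\gamma$ so that $f=P$. The map $g$ extends continuously to $\M$, with $g(\Gamma(s))=e^{i\theta(s)}$.
\end{lemma}

\begin{proof}
The curve $\Gamma$ is complete because it is a closed set on which $t$ is strictly monotone. The tangent plane at a boundary point contains $\Gamma'$ and is a limit of spacelike planes, so it is lightlike. Hence $\M$ is a $C^1$ graph near each of its points, with $\nabla u=\gamma'$ along $\Gamma$. The assertion about $g$ follows from (\ref{wei}). We reflect so that $\M$ lies to the left of $\gamma$.

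No straight segment of $\C$ lifts to an arc in $\M^\circ$ joining two points of $\Gamma$. Indeed, along such an arc $t$ would change by less than the length of the segment, whereas $|\gamma(s)-\gamma(s')|\le|s-s'|$. Applied to short chords, this shows that $\theta$ is nondecreasing. It also shows that the lift of $a\mapsto P(s,a)$ starting at $\Gamma(s)$ never returns to $\Gamma$. This lift exists for all $a$, since $\M$ is closed and $|dt|\le|df|$.

These lifts define a map $S_\gamma\to\M$ which is a local isometry for the flat metrics. It is a covering because $S_\gamma$ is complete, and it has one sheet because $\Gamma$ is covered once.

If $\theta$ were constant, $\M$ would be a graph over a half plane. Letting $s\to\pm\infty$ in $|u(w)-s|\le|w-\gamma(s)|$ would then put $\M$ in a lightlike plane.
\end{proof}

\section{Basic examples}\label{s3}

The Weierstrass data of $X_h$ are listed below, together with a harmonic function $A$ such that $g=e^{iA}$ on $\R$:
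\begin{equation}\label{data}
\begin{array}{llll}
\text{helicoidal type:}& g=e^{iz},& 2H'=e^{-iz}h,& A=x;\\[1mm]
\text{Enneper type:}& g=\dfrac{z-i}{z+i},& 2H'=(z+i)^2h,& A=-2\arg(z+i).
\end{array}
\end{equation}
If $\re h>0$, then $X_h$ is a maximal immersion, and we have the standard estimates
\begin{equation}\label{hest}
\re h(z)\ge\frac{y}{C(1+|z|^2)},\qquad |h'(z)|\le\frac{\re h(z)}{y}.
\end{equation}
Replacing $h$ by $\overline{h(-\bar z)}$ gives a congruent surface, reflects $\mu$, and changes the sign of $\beta$. This is what we mean below by ``symmetry''.

Put $\omega(z,\tau)=\frac1\pi\arg(\tau-\bar z)\in(0,1)$. The function $(\nu(z)-\nu(\tau))/(\tau-z)$ is entire and real on $\R$. Hence, for a bounded open interval $I$, the map $X_h$ differs from $\int_I\nu(\tau)\,\omega(z,\tau)\,d\mu(\tau)$ by a map which extends harmonically across $I$ and is constant on $I$. It follows that $X_h$ is locally bounded up to $\R$, and that its limit points there trace a curve $\Gamma_h$ with
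\[
d\Gamma_h=\nu\,d\mu .
\]
An atom of $\mu$ contributes a lightlike segment, as in \cite{AF}. In the Enneper case this curve has a final point if $\int_0^\infty\tau^2d\mu<\infty$. We then prolong it by the future half line of direction $(1,0,1)$, and we proceed symmetrically at the other end.

For admissible $h$, $\Gamma_h$ is thus a complete lightlike curve with $\theta$ nondecreasing, and $\theta=A(x)$ at the points coming from $x\in\R$. The continuity of $\theta$ is due to the support of $\mu$ being $\R$.

\begin{lemma}\label{inj}
If $\re h>0$, then $X_h$ is injective.
\end{lemma}

\begin{proof}
Let $z'=x'+iy'$ and $z=x+iy$ be distinct, and write $\zeta=\xi+i\upsilon$. It suffices to find a real linear combination $q$ of the components of $\nu$, and a path from $z'$ to $z$ along which $q\,d\zeta>0$ except at finitely many points. The same combination of the components of $X_h(z)-X_h(z')$ is then $\int|q|\re h\,|d\zeta|>0$.

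For the Enneper type we use a horizontal segment and $q=\pm1$ if $y=y'$. Otherwise both points lie on a curve $\upsilon(\xi-x_0)=\text{const}$, and we take $q=\pm(\zeta-x_0)$. (This is the shearing argument of \cite{CS}.)

For the helicoidal type we may assume $y'\le y$ and, by symmetry, $x'\le x$. Let $T_\eta(\upsilon)=\sinh\eta+(\upsilon-\eta)\cosh\eta$ be the tangent line of $\sinh$ at $\eta$. As $\eta$ increases from $y'$, the value $T_\eta(y')$ decreases from $\sinh y'$ to $-\infty$. So for $\sigma\in[-\pi,\pi]$ the equations
\[
T_\eta(y')=\cos\sigma\,\sinh y',\qquad T_\eta(y)=\cos\delta\,\sinh y
\]
determine $\eta\ge y'$ and $\delta\in[0,\pi]$ as even continuous functions of $\sigma$. The second equation is solvable because $-\sinh y\le T_\eta(y')\le T_\eta(y)\le\sinh y$. By the intermediate value theorem we can choose $\sigma$ so that $\sigma+\delta+x-x'=2\pi j$ with $j\in\mathbb Z$.

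Put $x_0=x'-\sigma$ and $q=\cosh\eta-\cos(\zeta-x_0)$. Then $x=x_0+2\pi j-\delta$, and both points lie on the level set
\[
\cos(\xi-x_0)\sinh\upsilon=T_\eta(\upsilon)
\]
of $\im\int q\,d\zeta$. Since $\re q>0$ for $0\le\upsilon<\eta$, the part of this set with $0<\upsilon\le\eta$ is a graph over the whole real axis, and $q\,d\zeta>0$ along it as $\xi$ increases. It contains $z'$. If $y\le\eta$ it contains $z$ too, and we are done.

If $y>\eta$, we follow it from $z'$ to the point $x_0+2\pi j+i\eta$, whose real part is at least $x'$. Then we climb to $z$ along the arc $\xi=x_0+2\pi j-\arccos(T_\eta(\upsilon)/\sinh\upsilon)$. On this arc $\im q<0$, so again $q\,d\zeta>0$.
\end{proof}

Now let $h$ be admissible. For $\xi\in\R$ put $n_\xi=ie^{-iA(\xi)}$, and let $\gamma_\xi$ be the projection of a point of $\Gamma_h$ coming from $\xi$. The $n_\xi$-component of $\nu$ is
\[
q_\xi(\zeta)=-\sin(\zeta-\xi)\qquad\text{or}\qquad q_\xi(\zeta)=-\frac{2(\zeta-\xi)(1+\xi\zeta)}{1+\xi^2},
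\]
according to the type. In the helicoidal case let $\ell_\xi$ be the vertical half line over $\xi$. In the Enneper case let $\ell_0$ be the vertical half line over $0$. For $\xi>0$ let $\ell_\xi$ be the arc $y^2=3(x-\xi)(x+1/\xi)$, $x>\xi$, and let $\ell_{-\xi}$ be its mirror image.

In both cases each $z\in\U$ lies on exactly one $\ell_\xi$, and $\xi(z)$ extends continuously to $\R$ with $\xi(x)=x$. Along $\ell_\xi$ we have $q_\xi\,d\zeta>0$, $|q_\xi|\ge\im\zeta$ and $|\re\zeta-\xi|\le\im\zeta$. Therefore, for $\xi=\xi(z)$, (\ref{hest}) gives
\begin{equation}\label{half}
n_\xi\cdot(f(z)-\gamma_\xi)=\int_\xi^z|q_\xi|\re h\,|d\zeta|\ \ge\ \frac1C\int_0^y\frac{\eta^2\,d\eta}{1+\xi^2+\eta^2}.
\end{equation}

\begin{lemma}\label{cluster}
Let $h$ be admissible. If a sequence $z_k$ leaves every compact subset of $\U$ and $X_h(z_k)$ converges, then the limit is a point $\Gamma_h(s)$. Moreover, $A(\xi(z_k))\to\theta(s)$ and $g(z_k)\to e^{i\theta(s)}$.
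\end{lemma}

\begin{proof}
We may pass to subsequences, and we drop the index $k$. The case where $z$ tends to a real point was settled above, so let $z\to\infty$. By (\ref{half}), $\xi$ is unbounded. By symmetry we assume $\xi\to+\infty$.

\emph{Helicoidal type.} We show that this cannot happen. For $x\ge y$,
\[
t(z)-t(iy)=\int_0^x\re h(\tau+iy)\,d\tau\ge\tfrac14\mu([0,x]).
\]
By (H), this forces $y\to\infty$. It also shows that $T:=t(x+i)-t(i)\to\infty$. By (\ref{hest}), $\int_0^x|h'(\tau+i)|\,d\tau\le T$. Integrating by parts in (\ref{wei}), we get $|f(x+i)|\le C(1+T)$.

From (\ref{hest}) we also get $|h(x+i\eta)-h(z)|\le(y/\eta-1)|h(z)|$ for $1\le\eta\le y$. Integration along the vertical segment gives
\[
|t(z)-t(x+i)|\le y^2|h(z)|,\qquad |f(z)-f(x+i)|=\big(\tfrac12+o(1)\big)e^y|h(z)|.
\]
Since $X_h(z)$ is bounded, it follows that $T\le C+Cy^2e^{-y}(1+T)$. This contradicts $T\to\infty$.

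\emph{Enneper type.} The quantity $n_\xi\cdot(f(z)-\gamma_0)$ is bounded. Up to a bounded term, it is the sum of (\ref{half}) and $\int_{(0,\xi)}q_\xi\,d\mu$. On $(0,\xi)$ we have $q_\xi\ge0$, and $q_\xi(\tau)\to2\tau$. Hence $\int_0^\infty\tau\,d\mu<\infty$ by Fatou's lemma, and $y=o(\xi)$ by (\ref{half}). In particular $x\to+\infty$ and $y=o(x)$.

Write
\[
h(z)=\frac1{\pi i}\int_{(0,\infty)}\frac{d\mu(\tau)}{\tau-z}-i\kappa(z).
\]
By (\ref{herglotz}), $\kappa$ is real, nondecreasing and concave on $(0,\infty)$, and $|\kappa'(x+i\eta)|\le\kappa'(x)$. Its limit at $+\infty$ is $+\infty$ if $c>0$, and $-\beta$ if $c=0$. By (E) this limit is positive. Concavity then gives $\kappa'(x)\le C\kappa(x)/x$ for large $x$, so $\kappa(x+i\eta)=\kappa(x)(1+o(1))$ for $0\le\eta\le y$.

Consider $Z_j=\re\int z^jh\,dz$ for $j=0,1,2$, so that $X_h=(Z_2-Z_0,\,2Z_1,\,Z_2+Z_0)$. Up to constants, the first term of $h$ contributes $\int_{(0,\infty)}\tau^j\omega\,d\mu$ to $Z_j$, with an error which vanishes for $j=0$ and is $O(x^{j-1}y)$ for $j=1,2$. The second term is integrated along the vertical segment from $x$ to $z$. We obtain
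\[
Z_j=\text{const}+\int_{(0,\infty)}\tau^j\omega(z,\tau)\,d\mu(\tau)+x^jy\,\kappa(x)(1+o(1)).
\]
As $Z_2$ is bounded, so are its two nonnegative terms. Since $\omega(z,\tau)\to1$ for each $\tau$, we get $\int_0^\infty\tau^2d\mu<\infty$. The last term tends to $0$ for $j=0,1$. By dominated convergence, the limit of $X_h(z)$ lies on the future half line that was added to $\Gamma_h$. There $\theta=0$, and indeed $A(\xi)\to0$ and $g(z)\to1$.
\end{proof}

\begin{proposition}\label{suff}
If $h$ is admissible, the closure of $X_h(\U)$ is a properly embedded maximal surface with lightlike boundary $\Gamma_h$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the projection of $\Gamma_h$. Given $z\in\U$, choose $s$ with $\theta(s)=A(\xi(z))$. By (\ref{half}) and (P2) there is a unique $L(z)\in E_s$ with $P(L(z))=f(z)$. The inequalities defining $E_s$ depend continuously on $\theta(s)$. So $L$ is continuous, and it is a local isometry from $(\U,|df|)$ to the interior of $S_\gamma$.

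For a sequence as in Lemma \ref{cluster} we have $L(z_k)\to(s,0)$. Indeed, $P(L(z_k))\to\gamma(s)$, and (P1) applies on each side of $s$ to an interval on which $\theta$ varies by at most $3\pi/4$.

It follows that rectifiable paths in the interior of $S_\gamma$ can be lifted by $L$. Along a lift that could not be continued, $X_h$ would converge, and so $L$ would tend to the boundary. Thus $L$ is a covering of the interior, hence a diffeomorphism onto it.

The map $Y=X_h\circ L^{-1}$ is Lipschitz, so it extends to $S_\gamma$. By the preceding observations, $Y(s,0)=\Gamma_h(s)$ and $Y$ is proper. By Lemma \ref{cluster}, $g$ extends continuously to $S_\gamma$, and hence so does $\nabla u$. Therefore $Y$ is a proper $C^1$ immersion, for the structure in which $P$ is a local chart.

It is injective on the boundary, and also on the interior by Lemma \ref{inj}. Suppose that $\Gamma_h(s)=X_h(z_0)$. Then $\Gamma_h$ crosses the spacelike sheet through $X_h(z_0)$ transversally. The image of the interior of a small half disc about $(s,0)$ has points on both sides of that sheet, so it meets the sheet. This contradicts Lemma \ref{inj}.
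\end{proof}

\section{The conformal structure}\label{s4}

We normalize $\M$ as in Lemma \ref{flat}. Since $\M^\circ$ is simply connected, $H$ is a well defined function on it.

\begin{proposition}\label{conf}
There is a biholomorphism $\psi:\U\to\M^\circ$ with the following properties, where $g$ and $H$ are regarded as functions on $\U$.
\begin{enumerate}
\item[(a)] $g$ extends continuously to $\U\cup\R$, and $g=e^{i\vartheta}$ on $\R$. Here $\vartheta$ is continuous and nondecreasing, with infimum $\theta^-$ and supremum $\theta^+$.
\item[(b)] There is a harmonic function $m$ on $\U$ with continuous boundary values $\vartheta$ on $\R$, such that $\partial_xm\ge0$, $\theta^-\le m\le\theta^+$, and $|\arg H'+m|\le\pi/2$ for a branch of the argument.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\varepsilon_j\in(0,1/j)$ such that $|g(s,\varepsilon_j)-e^{i\theta(s)}|\le1/j$ for $|s|\le j$. Let $\M_j\subset\M^\circ$ be the union of $[-j,j]\times[\varepsilon_j,\infty)$ and the two quadrants in $E_{\pm j}$ which project onto
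\[
\{\gamma(\pm j)\pm\sigma\gamma'(\pm j)+a\,n(\pm j):\ \sigma\ge0,\ a\ge\varepsilon_j\}.
\]
Topologically, $\M_j$ is a closed half plane. Its boundary is a $C^1$ curve made of the \emph{middle arc} $[-j,j]\times\{\varepsilon_j\}$ and two tangent half lines. Its projected unit tangent is $e^{-i\theta_j}$, where $\theta_j$ is bounded and nondecreasing, and equals $\theta(s)$ at $(s,\varepsilon_j)$.

By (\ref{lewy}), $|H(p)-H(p')|\ge\frac12|f(p)-f(p')|$ on each half plane $E_s$. The region $\M_j$ is a finite union of closed sets, each contained in some $E_s$. So $H|_{\M_j}$ is proper and has bounded valence. Under a Riemann map the end of $\M_j$ must correspond to a single point, since otherwise $1/H$ would tend to zero along an arc.

Hence there is a homeomorphism $\psi_j:\U\cup\R\to\M_j$, holomorphic in $\U$, with $\psi_j(i)=p_0:=(0,2)$. We regard $\theta_j$ as a function on $\R$, and put $H_j=H\circ\psi_j$ and $m_j=\PP[\theta_j]$.

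\begin{quote}
{\bf Claim 1:} {\em $|\arg H_j'+m_j|\le\pi/2$ for a branch of the argument.}
\end{quote}

By Lindel\"of's theorem on $C^1$ boundaries \cite[Chapter 3]{Po}, $\arg H_j'$ extends continuously to $\R$. By (\ref{lewy}) its boundary values are $\delta_j-\theta_j$, with $|\delta_j|<\pi/2$. Let $\Lambda$ be holomorphic with $\im\Lambda=\PP[\delta_j-\theta_j]$. By reflection, $G=\log H_j'-\Lambda$ is entire and real on $\R$.

A $p$-valent holomorphic function in $\D$ is $O((1-|z|)^{-2p})$, by Cartwright's theorem \cite[Chapter 2]{Ha}. Together with the boundedness of $\im\Lambda$, this gives
\[
\re G\le C\log\frac{2+|z|^2}{|y|}\qquad\text{on }\C-\R .
\]
Averaging over unit discs gives $\re G\le C\log(2+|z|)$. So $G$ is a real constant, and the claim follows.

\begin{quote}
{\bf Claim 2:} {\em Let $s_1<s<s_2$ satisfy $\theta(s_1)<\theta(s)<\theta(s_2)<\theta(s_1)+1$. Let $\chi_j$ be the harmonic measure in $\M_j$ of the complement in $\partial\M_j$ of the arc $[s_1,s_2]\times\{\varepsilon_j\}$. Then $\limsup_j\chi_j(p)\to0$ as $p\to\Gamma(s)$, and $\limsup_j\chi_j(p_0)<1$.}
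\end{quote}

The harmonic function $B=1-\re(e^{-i\theta(s)}g)$ is nonnegative and vanishes at $\Gamma(s)$. It has a positive lower bound on the three sides of $[s_1,s_2]\times[0,1]$ other than the bottom one. The maximum principle gives $\chi_j\le CB$ on $[s_1,s_2]\times[\varepsilon_j,1]$, with $C$ independent of $j$. This proves the first assertion. The second follows by Harnack's inequality applied to $1-\chi_j$.

\medskip
We now let $j\to\infty$, passing to subsequences as needed. The surface $\M^\circ$ is conformally a disc, since $g$ is bounded and nonconstant. Each of its compact subsets lies in $\M_j$ for large $j$. By Carath\'eodory's kernel theorem \cite[Chapter 1]{Po}, $\psi_j$ converges to a biholomorphism $\psi:\U\to\M^\circ$. By Claim 1, the gradients of the $m_j$ are then locally uniformly bounded. In particular,
\begin{equation}\label{mass}
\int_\R\frac{d\theta_j(\tau)}{1+\tau^2}=\pi\,\partial_xm_j(i)\le C .
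\end{equation}

Let $\alpha\in(\theta^-,\theta^+)$ and $\varepsilon>0$. By Claim 2, the interval of $\R$ on which $|\theta_j-\alpha|\le\varepsilon$ has harmonic measure at $i$ bounded away from zero. With (\ref{mass}), this shows that the $\theta_j$ are locally uniformly bounded, so they converge to a nondecreasing function $\vartheta$. It also shows that the range of $\vartheta$ is dense in $(\theta^-,\theta^+)$. Hence $\vartheta$ is continuous, and the convergence is locally uniform.

Fix $R\ge2$. Let $\theta_j^R$ be the continuous function which equals $\theta_j$ on $[-2R,2R]$ and is constant on either side. For $|z|\le R$,
\[
m_j(z)-\PP[\theta_j^R](z)=\frac1\pi\int_{|\tau|>2R}\arctan\frac{y}{\tau-x}\,d\theta_j(\tau)=c_jy+O(y),
\]
where $c_j=\frac1\pi\int_{|\tau|>2R}d\theta_j/\tau$. The error term is uniform in $j$ by (\ref{mass}). Comparing the values at $i$ and $2i$, we see that $c_j$ is bounded. So $m_j$ converges to a harmonic function $m$ with boundary values $\vartheta$. The inequalities in (b) pass to the limit.

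It remains to identify the boundary values of $g$. Let $\Phi$ be holomorphic with $\im\Phi=m$. Both $\Phi'$ and $H'e^\Phi$ take values in a closed half plane, so they have finite vertical limits almost everywhere. Hence $H'$ is bounded on almost every segment $x+i(0,1]$, and along it $\psi$ converges to a point $\Gamma(s)$. Moreover $\theta^-<\theta(s)<\theta^+$ for almost every $x$, because $g$ cannot have a constant boundary value on a set of positive measure.

Let $\chi$ be the limit of the harmonic measures in $\M_j$ of the two tangent half lines. By Claim 2, $\chi\circ\psi$ has vertical limit $0$ almost everywhere. So $\chi=0$. On the middle arc $|g-e^{i\theta_j}|\le1/j$. Passing to the limit in the Poisson formula for $g\circ\psi_j$, we obtain $g\circ\psi=\PP[e^{i\vartheta}]$. This proves (a).
\end{proof}

\section{Finiteness of maximal graphs with planar boundary}\label{s5}

\begin{theorem}\label{three}
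Let $\Omega_1,\dots,\Omega_k$ be pairwise disjoint simply connected proper subdomains of $\C$. Suppose that each $\Omega_i$ carries a positive solution $u_i$ of (\ref{mse}) with continuous zero boundary values. Then $k\le3$.
\end{theorem}

\begin{proof}
Extended by zero, each $u_i$ is $1$-Lipschitz on $\C$. We write $(\Omega,u)$ for any one of the pairs, $B_r=\{|w|<r\}$, and $\bar u(r)=\sup_{B_r}u$. By the maximum principle, each component of a set $\{u>\lambda\}$, $\lambda>0$, is simply connected. With the function $u-\lambda$, it is again a pair of the same kind.

\begin{quote}
{\bf Claim 1:} {\em $k$ is bounded by an absolute constant.}
\end{quote}

We use the Aleksandrov--Bakelman--Pucci argument. Suppose that $\bar u(r)>0$ and that $\Omega\cap B_{2r}$ has area at most $\varepsilon r^2$, with $\varepsilon$ small. The Lipschitz bound gives $\bar u(2r)\le C\sqrt\varepsilon\,r$. Take $w_0\in\overline{B_r}$ with $u(w_0)=\bar u(r)$, and put $v=u-\bar u(2r)|w-w_0|^2/r^2$.

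For $|p|<\bar u(r)/(2r)$, the maximum of $v-p\cdot(w-w_0)$ over the disc $|w-w_0|\le r$ is attained at an interior point, and $u>0$ there. At that point $\nabla v=p$, $D^2v\le0$, and $|\nabla u|\le3\bar u(2r)/r\le1/2$. So (\ref{mse}) is uniformly elliptic there, and it gives $|D^2v|\le C\bar u(2r)/r^2$. The area formula for $\nabla v$ now yields $\bar u(r)\le C\sqrt\varepsilon\,\bar u(2r)$.

Fix $\varepsilon$ so that this implies $\bar u(2r)\ge8\bar u(r)$. For each $r$, the area condition fails for at most $4\pi/\varepsilon$ of the domains. So $\prod_i\bar u_i(r)$ is multiplied by at least $8^{k-4\pi/\varepsilon}$ each time a large $r$ is doubled. As this product is $O(r^k)$, we get $k\le6\pi/\varepsilon$.

\medskip
We may therefore assume that $k$ is as large as possible. Then no set $\{u>\lambda\}$ is disconnected. Let $u^*$ be the harmonic conjugate of $u$ on its graph, so that $\nabla u^*=i\nabla u/W$, and put $F=u+iu^*$.

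\begin{quote}
{\bf Claim 2:} {\em After replacing $u$ by $u-\lambda$ on $\{u>\lambda\}$ for a suitable $\lambda>0$, the map $F$ is a diffeomorphism of $\overline\Omega$ onto the closed right half plane.}
\end{quote}

For this claim, place the origin on $\partial\Omega$ and make a first replacement with a small $\lambda$. Then $u\le|w|-\lambda$ on $\Omega$, so $Q=|w|^2-u^2\ge\lambda|w|\ge\lambda^2$. The function $\log Q$ is superharmonic on the graph: its Laplacian is $-4\langle X,N\rangle^2/Q^2$, where $X$ is the position vector and $N$ the unit normal (see \cite[Section 4]{FL} and \cite{La}). So a bounded harmonic function $v$ with $0\le v\le u$ is at most $\varepsilon\log(Q/\lambda^2)$ for every $\varepsilon>0$, and hence vanishes.

The graph is conformally a disc, on which $u$ is therefore the Poisson integral of a singular measure. Suppose that this measure is not a point mass. Then two radii on which $u$ is bounded cut the disc into two sectors that both carry mass. As $u$ is unbounded on each sector, $\{u>\lambda'\}$ is disconnected for large $\lambda'$, which is impossible.

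So the measure is a point mass, and $F$ maps the graph biholomorphically onto the right half plane. A second replacement gives the claim.

\medskip
We finish with Ahlfors' length-area method in the coordinate $F$, which is also used for minimal graphs in \cite{We}. The Jacobian of $F$ is $|\nabla u|^2/W$. Put $\rho=|\nabla u|^2/(W|F|^2)$. Since $u\le R+C$ on $B_R$,
\begin{equation}\label{upper}
\int_{\Omega\cap B_R\cap\{|F|>1\}}\rho\ \le\ \iint_{0<u<R+C,\ |F|>1}\frac{du\,du^*}{u^2+u^{*2}}\ \le\ \pi\log R+C .
\end{equation}

For large $r$, some arc $J$ of $\Omega\cap\partial B_r$ separates $\{|F|\le1\}$ from infinity. Along $J$ the argument of $F$ changes by $\pi$. Let $\sigma$ be Euclidean arclength on $J$, let $2l$ be the length of $J$, and let $d\le l$ be the distance along $J$ to the nearer endpoint. Then $u\le d$. Since $\nabla u\perp\nabla u^*$,
\[
\Big|\frac{d\arg F}{d\sigma}\Big|^2\le\frac{|\nabla u|^2(u^2/W^2+u^{*2})}{|F|^4}=W\rho+u^2\rho^2\le\rho\,(1+d^2\rho).
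\]
The number $a=l+\sqrt{l^2-d^2}$ satisfies $a+d^2/a=2l$. Therefore
\[
\sqrt{\rho(1+d^2\rho)}\le\frac12\Big(a\rho+\frac{1+d^2\rho}{a}\Big)=l\rho+\frac1{2a}.
\]
Integrating over $J$ gives
\[
\pi\le l\int_J\rho\,d\sigma+\int_0^{\pi/2}\frac{\cos\phi\,d\phi}{1+\cos\phi}=l\int_J\rho\,d\sigma+\frac\pi2-1 ,
\]
that is, $\int_J\rho\,d\sigma\ge(\pi+2)/(2l)$.

The $k$ arcs have total length at most $2\pi r$. So the sum of the $k$ integrals is at least $(\pi+2)k^2/(2\pi r)$. Integrating in $r$ and comparing with (\ref{upper}), we obtain
\[
k\le\frac{2\pi^2}{\pi+2}<4 .\qedhere
\]
\end{proof}

\section{The Gauss map of an embedded surface}\label{s6}

\begin{proposition}\label{noflat}
The Gauss map $g$ has no critical points in $\M^\circ$.
\end{proposition}

\begin{proof}
Suppose that $dg(p)=0$. After an isometry, $p$ is the origin and $g(p)=0$. By (\ref{wei}), $t$ vanishes to order at least three at $p$, so at least six arcs of $Z=\M\cap\{t=0\}$ leave $p$.

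The set $Z$ is a locally finite graph. It has no cycles, by the maximum principle and Lemma \ref{flat}. Its only free end is the unique point of $\Gamma\cap\{t=0\}$. Hence five of the arcs leaving $p$ can be continued to proper arcs in $Z\cap\M^\circ$ which meet only at $p$. Let $\mathcal T$ be their union.

The tree $\mathcal T$ cuts $\M$ into five regions, four of which miss $\Gamma$. In each of these four, choose a component $D_i$ of $\M-Z$ with $p\in\overline{D_i}$. By the maximum principle, $D_i$ is simply connected.

Each $D_i$ is a graph. Suppose, for instance, that $t>0$ on $D_i$. Then $D_i$ is a connected surface without boundary which is closed in the half space $\{t>0\}$, so it separates that half space into two sides. Its future normal always points to the same side. Thus an upward vertical line always crosses $D_i$ in the same direction, and so it crosses at most once.

Let $\Omega_i=f(D_i)$, and let $u_i=|t|$, regarded as a function on $\Omega_i$. We have $0\notin\Omega_i$, because $p\in\overline{D_i}$. Along a shortest segment from $w\in\Omega_i$ to $\partial\Omega_i$, the function $u_i$ has a limit. This limit is $0$, since $D_i$ is closed in its half space. Hence $u_i(w)\le\operatorname{dist}(w,\partial\Omega_i)$, and $u_i$ has continuous zero boundary values.

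Because $\M$ is embedded, $\mathcal T$ is also a properly embedded tree in the plane $\{t=0\}$, and it cuts that plane into five regions. The set $\mathcal T\cap\Omega_i$ is open in $\mathcal T$. It is also closed. Otherwise there would be points $w_k\in\mathcal T\cap\Omega_i$ converging to some $w\in\mathcal T\cap\partial\Omega_i$. The distinct points $(w_k,0)$ and $(w_k,\pm u_i(w_k))$ of $\M$ would both converge to $(w,0)$, although $\M$ is a graph near that point. Since $0\notin\Omega_i$, we conclude that $\mathcal T\cap\Omega_i=\emptyset$.

Looking near $p$, we see that $\Omega_1,\dots,\Omega_4$ lie in different components of the complement of $\mathcal T$ in the plane. This contradicts Theorem \ref{three}.
\end{proof}

\begin{proposition}\label{gauss}
After an isometry of $\LL$, the parametrization in Proposition \ref{conf} can be chosen so that $g=e^{iz}$ or $g=(z-i)/(z+i)$.
\end{proposition}

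\begin{proof}
Since $|g|=1$ on $\R$, a path along which $g$ has an asymptotic value in $\D$ must tend to $\infty$. By Lindel\"of's theorem, a bounded holomorphic function on $\U$ has at most one asymptotic value at $\infty$. By Proposition \ref{noflat}, there is therefore a point $a\in\D$ such that $g:\U-g^{-1}(a)\to\D-\{a\}$ is a connected covering.

If $g$ takes the value $a$, a small loop around $a$ has a closed lift. Then the covering has one sheet, and $g$ is a M\"obius map. A rotation about the $t$-axis and an affine change of $z$ give $g=(z-i)/(z+i)$.

Otherwise $g$ is the universal covering of $\D-\{a\}$. Apply an isometry that makes $a=0$, and use Proposition \ref{conf} in the new frame. Then $-i\log g$ is an automorphism of $\U$ which is finite on $\R$. It is therefore affine, and we take it as the new $z$. Affine changes of $z$ do not affect Proposition \ref{conf}.
\end{proof}

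\section{The Classification Theorems}\label{s7}

\begin{proof}[Proof of Theorem I]
One implication is Proposition \ref{suff}. For the other, parametrize $\M^\circ$ as in Proposition \ref{gauss} and define $h$ by (\ref{data}). Then $\psi=X_h$ up to a translation. Adding a multiple of $2\pi$ to $\theta$, we have $\vartheta=A$ on $\R$. The harmonic function $v=m-A$ vanishes on $\R$, and Proposition \ref{conf}(b) says that
\[
|\arg h+v|\le\pi/2 .
\]

We first show that $v=0$. In the Enneper case $\theta^-=-2\pi$ and $\theta^+=0$, so $v$ is bounded and hence zero. In the helicoidal case $\partial_xv+1$ is a nonnegative harmonic function with boundary value $1$. Therefore $v=c_1y+c_2xy$ with $c_2\ge0$, and
\[
h=e^{-c_1z-c_2z^2/2}\,h_1,\qquad \re h_1\ge0 .
\]
We have $|h_1(x+i)|\le C(1+x^2)$. If $(c_1,c_2)\ne(0,0)$, one half of the line $y=1$ is thus mapped to a path of finite Euclidean length. This path converges to a point of $\M$. But $g$ is continuous on $\M$, and $g(x+i)=e^{ix-1}$ has no limit. So $v=0$, and $\re h\ge0$.

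Next we show that $h$ is admissible. If $\mu$ vanished on an interval, $X_h$ would send that interval to a single point of $\M$, at which $g$ could not be continuous. So $\mu$ has support $\R$. Similarly, if (H) failed, $\Gamma_h$ would converge at one end to a point of $\M$, while $g=e^{ix}$ has no limit along it.

Suppose finally that (E) fails. By symmetry we may assume that $\int_0^\infty\tau\,d\mu<\infty$, $c=0$ and $\beta\ge0$. Then $\beta$ is finite, $\int d\mu/(1+|\tau|)<\infty$, and $h=i\beta+\frac1{\pi i}\int d\mu/(\tau-z)$. After a translation,
\begin{equation}\label{below}
t-x_1=-2\beta y-\frac2\pi\int_\R\arg(z-\tau)\,d\mu(\tau)<0\qquad\text{on }\M^\circ .
\end{equation}

The part of $\Gamma$ coming from $\R$ has angles filling $(-2\pi,0)$, so the rest of $\Gamma$ is parallel to $(1,0,1)$. Write $\gamma=\gamma_1+i\gamma_2$. As $s\to+\infty$, we have $\theta(s)\uparrow0$ and $s-\gamma_1(s)\to0$. Also $\gamma_2(s)$ stays bounded, because $\int_0^\infty\tau\,d\mu<\infty$. Hence $n(s)\cdot\gamma(s)=\gamma_1\sin\theta+\gamma_2\cos\theta$ is bounded above for large $s$.

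Fix $s_0$ with $\theta(s_0)>-\pi/4$. If $a$ is large, the point $p=(s_0,a)$ lies in $E_s$ for all large $s$. Since $t$ is $1$-Lipschitz on these half planes,
\[
t(p)\ge s-|f(p)-\gamma(s)|\longrightarrow x_1(p)\qquad(s\to+\infty).
\]
This contradicts (\ref{below}).
\end{proof}

\begin{proof}[Proof of Theorem II]
By Lemma \ref{flat}, monotonicity of $\theta$ is necessary. After a reflection we assume that $\theta$ is nondecreasing. By Theorem I, either $\theta(\R)=\R$ or $\theta^+-\theta^-=2\pi$ is necessary too.

Suppose that $\theta(\R)=\R$. A Lorentz transformation preserving our normalizations changes $\theta$ by a bounded amount and $ds$ by a factor bounded above and below. So (a) does not depend on the frame.

A surface bounded by $\Gamma$ must be of helicoidal type, and its normal omits exactly one timelike direction. Fix any timelike direction and make it vertical. By Theorem I, the surfaces bounded by $\Gamma$ which omit this direction are given by the admissible $h$ with $\Gamma_h=\Gamma$. After shifting $z$ by a multiple of $2\pi$, the equation $d\Gamma_h=\nu\,d\mu$ says that $\mu$ is the image of $ds$ under $\theta$.

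This measure has support $\R$ and satisfies (H). It can be used in (\ref{herglotz}) exactly when $\int ds/(1+\theta^2)<\infty$, and then $b$ and $c$ are free. The surface determines $z$ through $g$, and hence it determines $h$. So different parameters give different surfaces.

Suppose now that $\theta^+-\theta^-=2\pi$, and rotate so that $\theta^+=0$. No boost was used for the Enneper type in Proposition \ref{gauss}, so we may keep this frame. The relation $\theta=A(x)$ means $x=-\cot(\theta/2)$, and $ds=(1+x^2)\,d\mu$. Hence $\Gamma_h=\Gamma$ means that $\mu$ is the image under $x$ of the measure $\sin^2(\theta/2)\,ds$ on $\{-2\pi<\theta<0\}$. This measure has support $\R$, and
\[
\int\frac{d\mu}{1+\tau^2}=\int\sin^4\frac\theta2\,ds .
\]
If this is finite, the surfaces bounded by $\Gamma$ correspond, as before, to the pairs $(b,c)$ satisfying (E). These include all pairs with $c>0$.
\end{proof}

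\begin{proof}[Proof of Theorem III]
Let $X$ parametrize a surface with mirror symmetry. In a conformal coordinate $\xi+i\eta$ at a boundary point, $X$ is harmonic and even in $\eta$. So it is an analytic function of $(\xi,\eta^2)$. Along the boundary $X_\xi\ne0$ and $dg\ne0$, by \cite[Lemma 2.2]{FL}. Hence $X_\xi$ and $X_{\eta\eta}=-X_{\xi\xi}$ are independent there. The surface is therefore $C^1$ up to its boundary, and Theorem I applies.

Since $dg\ne0$ along $\Gamma$, the function $\theta$ is strictly monotone. By Lemma \ref{cluster}, the coordinate $z$ then extends continuously to $\Gamma$ and maps it bijectively onto $\R$. By reflection, $z$ is a conformal coordinate on the double of the surface, in which the mirror involution is $z\mapsto\bar z$.

Thus $X_h$ extends harmonically to $\C$ with $X_h(\bar z)=X_h(z)$. This means that $h$ is entire and $h(\bar z)=\overline{h(z)}$. Its real part is then nonnegative on all of $\C$, so $h$ is a positive constant by Liouville's theorem. By (\ref{nu}), the surface is a dilation of the Lorentzian helicoid or of Enneper's surface.
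\end{proof}

\end{document}
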